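\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnn}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{notn}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}

\title{\textbf{A Short Proof of Robust Reconstruction with $q$ Communities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
Optimal recovery in the sparse stochastic block model rests on a theorem about trees. Chin and Sly \cite{CS} showed that if $\lambda^2d > C^*(q)$, then noise on the leaves does not change the limiting accuracy with which the root label can be guessed. This paper gives a short, self-contained proof with $C^*(q)=180\log q$. Following Gu and Polyanskiy \cite{GP}, we compare Bhattacharyya coefficients. We replace their two main estimates by a four-line induction and an application of Cauchy--Schwarz to the $2\times2$ minors of the transition matrix. One argument covers every $\lambda$, regular and Poisson trees, and asymmetric noise.
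\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}

In the sparse stochastic block model, $n$ vertices are divided at random into $q$ communities. Two vertices are joined with probability $a/n$ if they share a community and $b/n$ otherwise. Near a typical vertex the graph looks like a Poisson tree along which labels are broadcast. Knowing the true labels far from the vertex gives an upper bound on the accuracy of any algorithm. Knowing noisy labels there, supplied by a rough first partition, gives an accuracy that Belief Propagation can reach. The optimal fraction of recoverable labels is therefore determined once these two tree problems are shown to have the same answer.

Mossel, Neeman, and Sly \cite{MNS} showed this for two communities when the signal to noise ratio $\lambda^2d$ exceeds a large constant. Yu and Polyanskiy \cite{YP} later reached the Kesten--Stigum threshold $\lambda^2 d=1$. The theorem for $q\geq3$ is due to Chin and Sly \cite{CS}. Their proof estimates the accuracy of a majority vote, and then bounds derivatives of the Bayesian recursion in three separate ranges of $\lambda$. A sequel \cite{CS2} treats asymmetric models, and Lee \cite{Lee} treats the different limit $q\to\infty$.

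The closest work to ours, and the simplest earlier proof that we know, is that of Gu and Polyanskiy \cite{GP}. It builds on the two-community argument of Abbe, Cornacchia, Gu, and Polyanskiy \cite{ACGP}. These papers view the noisy observation as a degradation of the exact one, and show that the difference between the two Bhattacharyya coefficients contracts. We take this plan from them. To carry it out for $q\geq 3$, \cite{GP} develops a theory of $q$-ary symmetric channels, makes a second moment estimate, and compares Hessians of the potential on the probability simplex. Asymmetric noise, which \cite{CS} allows, then needs a further argument. The proof below uses none of these four ingredients. The result of \cite{GP} holds in the wider range $\lambda^2d>1+C\max\{\lambda,1/q\}\log q$, which we do not try to match.

\subsection{Main Definitions}

Fix $q\geq3$. Let $T$ be a tree with root $\rho$ in which the vertices have independent numbers of children, each distributed as $D$. Either $D=d$ (the regular tree) or $D\sim\mathrm{Pois}(d)$ (the random tree). We write
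\[ \phi(z)=\E[z^D], \qquad\text{so that}\qquad \phi(z)=z^d \quad\text{or}\quad \phi(z)=e^{d(z-1)}. \]
Let $L_m$ be the $m$th level, and let $T_m$ be the tree down to that level, with children ordered. The label $\sigma_\rho$ is uniform on $[q]$. Independently along each edge, a parent labeled $i$ gives its child the label $j$ with probability
\[ M_{ij}=\begin{cases} s=1-p & i=j,\\ t=\frac{p}{q-1} & i\neq j,\end{cases} \]
where $p\in[0,1]$. The second eigenvalue of $M$ is $\lambda=s-t$, and it may be negative.

Given the true labels, the noisy labels $\tau_u$ are independent, with $\Prob(\tau_u=j\mid\sigma_u=i)=\Delta_{ij}$ for a stochastic matrix $\Delta$. The posteriors and the optimal accuracies are
\begin{align*}
X^{(m)}(i)&=\Prob(\sigma_\rho=i\mid T_m,\sigma_{L_m}), & E_m&=\E\big[\max_i X^{(m)}(i)\big],\\
W^{(m)}(i)&=\Prob(\sigma_\rho=i\mid T_m,\tau_{L_m}), & \tilde E_m&=\E\big[\max_i W^{(m)}(i)\big].
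\end{align*}

For probability distributions $\alpha,\beta$ on a countable set, we use the Bhattacharyya coefficient, the squared Hellinger distance, and the total variation distance:
\begin{gather*}
B(\alpha,\beta)=\sum\sqrt{\alpha\beta},\qquad H(\alpha,\beta)=1-B(\alpha,\beta)=\frac12\sum\big(\sqrt\alpha-\sqrt\beta\big)^2,\\
\TV(\alpha,\beta)=\frac12\sum|\alpha-\beta|.
\end{gather*}
Factoring $\alpha-\beta=(\sqrt\alpha-\sqrt\beta)(\sqrt\alpha+\sqrt\beta)$ and applying Cauchy--Schwarz gives the standard bounds
\begin{equation}\label{lecam}
H\leq\TV\leq\sqrt{2H}.
\end{equation}

\subsection{Main Results}

\begin{thmnn}
Suppose that $\lambda^2d\geq180\log q$ and that $\Delta_{ii}\geq1-\frac1q$ for all $i$. Then on both the regular and the random tree,
\[ \lim_{m\to\infty}E_m=\lim_{m\to\infty}\tilde E_m . \]
\end{thmnn}

This is the main theorem of \cite{CS}, with an explicit constant and without the assumption made there that the columns of $\Delta$ sum to $1$. We do not repeat its application to the block model.

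The proof has three steps. Section \ref{sec:tv} shows that the noisy labels keep any two root labels at total variation distance at least $\frac13$. Section \ref{sec:contraction} uses this to show that the gap between the noisy and non-noisy Bhattacharyya coefficients shrinks by a factor of $4$ at each level. Section \ref{sec:main} bounds the distance between the posteriors by this gap.

Section \ref{sec:any} is not needed for the theorem above. It identifies exactly which noise matrices are harmless, extending the full rank case treated in \cite{GP}.

\begin{thmnn}
Suppose that $\lambda^2d\geq180\log q$. Then $E_m-\tilde E_m\to0$ if and only if no two rows of $\Delta$ are equal.
\end{thmnn}

\section{Total Variation Method}\label{sec:tv}

In this section we write down how the law of the observations changes from one level to the next. We then read off the only information about the noisy problem that the contraction requires.

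\subsection{The Recursive Formula}

\begin{defn}
Let $x=\sigma_{L_m}$ and $y=(T_m,\tau_{L_m})$. Let $P_i^{(m)}$ be the law of the pair $(x,y)$ given $\sigma_\rho=i$, and set
\[ Q_i^{(m)}=\sum_k M_{ik}P_k^{(m)}. \]
For any law $P$ of $(x,y)$, we write $\tilde P$ for the law of $y$ alone.
\end{defn}

Given $\sigma_\rho=i$, the pair $(x,y)$ at depth $m+1$ is a list of $D$ independent samples from $Q_i^{(m)}$, one for each child of the root. Likewise $y$ is a list of $D$ independent samples from $\tilde Q_i^{(m)}$. The law of $D$ does not depend on $i$, and $B$ is multiplicative over product measures. Summing over the value of $D$ gives
\begin{equation}\label{recursion}
\begin{aligned}
B\big(P_i^{(m+1)},P_j^{(m+1)}\big)&=\phi\Big(B\big(Q_i^{(m)},Q_j^{(m)}\big)\Big),\\
B\big(\tilde P_i^{(m+1)},\tilde P_j^{(m+1)}\big)&=\phi\Big(B\big(\tilde Q_i^{(m)},\tilde Q_j^{(m)}\big)\Big).
\end{aligned}
\end{equation}
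From the form of $M$ we also have
\begin{equation}\label{linear}
\tilde Q_i^{(m)}-\tilde Q_j^{(m)}=\lambda\big(\tilde P_i^{(m)}-\tilde P_j^{(m)}\big).
\end{equation}

\subsection{Separation of the Labels}

\begin{defn}
Level $m$ is \emph{separated} if $\TV(\tilde P_i^{(m)},\tilde P_j^{(m)})\geq\frac13$ for all $i\neq j$.
\end{defn}

\begin{lemma}\label{separation}
Suppose that $\lambda^2d\geq18$ and that level $m$ is separated. Then for all $i\neq j$,
\[ B\big(\tilde Q_i^{(m)},\tilde Q_j^{(m)}\big)\leq1-\frac{\lambda^2}{18}, \qquad B\big(\tilde P_i^{(m+1)},\tilde P_j^{(m+1)}\big)\leq e^{-\lambda^2d/18}, \]
and level $m+1$ is separated.
\end{lemma}

\begin{proof}
By \eqref{linear} we have $\TV(\tilde Q_i^{(m)},\tilde Q_j^{(m)})\geq|\lambda|/3$, so \eqref{lecam} gives the first bound. The second follows from \eqref{recursion} and $\phi(1-u)\leq e^{-du}$. By \eqref{lecam} again, the total variation distance at level $m+1$ is at least $1-e^{-1}>\frac13$.
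\end{proof}

\section{Contraction of the Noisy and Non-noisy Gap}\label{sec:contraction}

We first define the quantity that contracts. We then show that passing through an edge multiplies it by at most $4q^2\lambda^2$. Finally, combining the children of the root multiplies it by at most about $de^{-\lambda^2d/18}$, and the product of these two factors is small.

\subsection{The Gap}

\begin{defn}
For two laws $P,Q$ of $(x,y)$, let $G(P,Q)=B(\tilde P,\tilde Q)-B(P,Q)$. Let
\[ g_m=\max_{i\neq j}G\big(P_i^{(m)},P_j^{(m)}\big). \]
\end{defn}

Writing $P(x,y)=\tilde P(y)P(x\mid y)$, and similarly for $Q$, we get
\begin{equation}\label{gap}
G(P,Q)=\sum_y\sqrt{\tilde P(y)\tilde Q(y)}\;H\big(P(\cdot\mid y),Q(\cdot\mid y)\big).
\end{equation}
In particular $0\leq G\leq1$.

\begin{notn}
When $m$ is fixed we drop the superscript. For a given $y$ we write
\[ w_k=\tilde P_k(y),\qquad \nu_k=P_k(\cdot\mid y), \]
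choosing $\nu_k$ arbitrarily if $w_k=0$. Thus $G(P_k,P_l)=\sum_y\sqrt{w_kw_l}\,H(\nu_k,\nu_l)$. We read $0/0$ as $0$.
\end{notn}

\subsection{Analysis of a Single Edge}

\begin{lemma}\label{edge}
For all $m$ and all $i\neq j$,
\[ G\big(Q_i^{(m)},Q_j^{(m)}\big)\leq4q^2\lambda^2g_m . \]
\end{lemma}

\begin{proof}
Fix $y$ with $S=\tilde Q_i(y)\tilde Q_j(y)>0$, and let $\alpha=Q_i(\cdot\mid y)$ and $\beta=Q_j(\cdot\mid y)$. Multiplying out,
\begin{gather*}
S=\sum_{k,l}M_{ik}M_{jl}w_kw_l,\\
S\alpha=\sum_{k,l}M_{ik}M_{jl}w_kw_l\,\nu_k,\qquad S\beta=\sum_{k,l}M_{ik}M_{jl}w_kw_l\,\nu_l .
\end{gather*}
Let $A^\pm_{kl}=M_{ik}M_{jl}\pm M_{il}M_{jk}$. As in the Cauchy--Binet formula, we pair the term $(k,l)$ with the term $(l,k)$. This gives $S\geq A^+_{kl}w_kw_l$ for each $k<l$, and
\[ S(\alpha-\beta)=\sum_{k<l}A^-_{kl}w_kw_l(\nu_k-\nu_l),\qquad S(\alpha+\beta)\geq\sum_{k<l}A^+_{kl}w_kw_l(\nu_k+\nu_l). \]
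By Cauchy--Schwarz in the form $(\sum u_r)^2/\sum v_r\leq\sum u_r^2/v_r$, at every point $x$ we have
\[ S\,\frac{(\alpha-\beta)^2}{\alpha+\beta}\leq\sum_{k<l}\frac{(A^-_{kl})^2}{A^+_{kl}}\,w_kw_l\,\frac{(\nu_k-\nu_l)^2}{\nu_k+\nu_l}. \]
For $u,v\geq0$, the ratio $\frac{(u-v)^2}{u+v}$ lies between $(\sqrt u-\sqrt v)^2$ and twice that value. Summing over $x$ and dividing by $\sqrt S\geq(A^+_{kl}w_kw_l)^{1/2}$, we find that
\[ \sqrt S\,H(\alpha,\beta)\leq2\sum_{k<l}K_{kl}\sqrt{w_kw_l}\,H(\nu_k,\nu_l),\qquad\text{where } K_{kl}=\frac{(A^-_{kl})^2}{(A^+_{kl})^{3/2}} . \]
Summing over $y$ and using \eqref{gap} gives $G(Q_i,Q_j)\leq2g_m\sum_{k<l}K_{kl}$.

It remains to evaluate $K_{kl}$, which vanishes unless $\{k,l\}$ meets $\{i,j\}$. For the pair $\{k,l\}=\{i,j\}$, and for the $2(q-2)$ pairs that meet $\{i,j\}$ once, it equals respectively
\[ \frac{\lambda^2(s+t)^2}{(s^2+t^2)^{3/2}}\leq\frac{2^{3/2}\lambda^2}{s+t}\qquad\text{and}\qquad\frac{\lambda^2t^2}{(t(s+t))^{3/2}}\leq\frac{\lambda^2}{s+t}. \]
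Since $s+t\geq\frac1q$, we conclude that $\sum_{k<l}K_{kl}\leq2q^2\lambda^2$.
\end{proof}

\subsection{Contraction Property}

\begin{prop}\label{contraction}
If $\lambda^2d\geq180\log q$ and level $m$ is separated, then $g_{m+1}\leq\frac14g_m$.
\end{prop}

\begin{proof}
Fix $i\neq j$, and let $b=B(Q_i^{(m)},Q_j^{(m)})$ and $\tilde b=B(\tilde Q_i^{(m)},\tilde Q_j^{(m)})$. By \eqref{gap} and Lemma \ref{separation}, $b\leq\tilde b\leq1-\lambda^2/18$. On both trees $\phi$ is convex on $[0,1]$ and $\phi'(1-u)\leq de^{-(d-1)u}$. Hence \eqref{recursion} and Lemma \ref{edge} give
\begin{align*}
G\big(P_i^{(m+1)},P_j^{(m+1)}\big)=\phi(\tilde b)-\phi(b)&\leq de^{-(d-1)\lambda^2/18}\cdot4q^2\lambda^2g_m\\
&\leq5q^2\,\lambda^2d\,e^{-\lambda^2d/18}\,g_m .
\end{align*}
The function $re^{-r/18}$ is decreasing for $r\geq18$. The coefficient of $g_m$ is therefore at most $900q^{-8}\log q$, which is less than $\frac14$ for $q\geq3$.
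\end{proof}

\section{Main Theorem}\label{sec:main}

To finish, we pass from the gap to the posteriors.

\begin{lemma}\label{posterior}
For all $m$,
\[ |E_m-\tilde E_m|\leq\E\big\|X^{(m)}-W^{(m)}\big\|_1\leq2q\sqrt{g_m}. \]
\end{lemma}

\begin{proof}
The first inequality is immediate from the definitions. Given $T_m$ and $\sigma_{L_m}$, the noisy labels are independent of $\sigma_\rho$, so $X$ is also the posterior given $(x,y)$. Fix $y$ with $Z=\sum_lw_l>0$. Bayes' rule gives
\[ \Prob(x,y)=\frac1q\sum_lw_l\nu_l(x),\qquad\Prob(x,y)\,X(k)=\frac1qw_k\nu_k(x),\qquad W(k)=\frac{w_k}Z, \]
and so
\[ \Prob(x,y)\big(X(k)-W(k)\big)=\frac1q\sum_{l\neq k}\frac{w_kw_l}{Z}\big(\nu_k(x)-\nu_l(x)\big). \]
Take absolute values and sum over $x$, $y$ and $k$. Using $Z\geq2\sqrt{w_kw_l}$ and \eqref{lecam},
\[ \E\|X-W\|_1\leq\frac1q\sum_{k}\sum_{l\neq k}\sum_y\sqrt{w_kw_l}\,\sqrt{2H(\nu_k,\nu_l)} . \]
Since $\sum_y\sqrt{w_kw_l}\leq1$, Cauchy--Schwarz bounds each sum over $y$ by $\sqrt{2G(P_k,P_l)}$. The total is at most $(q-1)\sqrt{2g_m}$.
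\end{proof}

\begin{thm}\label{main}
Suppose that $\lambda^2d\geq180\log q$ and that $\Delta_{ii}\geq1-\frac1q$ for all $i$. Then on both trees, for all $m$,
\[ |E_m-\tilde E_m|\leq\E\big\|X^{(m)}-W^{(m)}\big\|_1\leq2q\cdot2^{-m}. \]
In particular, $E_m$ and $\tilde E_m$ converge to the same limit.
\end{thm}

\begin{proof}
The law $\tilde P_i^{(0)}$ is the $i$th row of $\Delta$, and $\Delta_{ii}-\Delta_{ji}\geq1-\frac2q\geq\frac13$ for $j\neq i$. So level $0$ is separated, and by Lemma \ref{separation} every level is. Proposition \ref{contraction} gives $g_m\leq4^{-m}$, and Lemma \ref{posterior} gives the stated bound. Finally, $(T_{m+1},\sigma_{L_{m+1}})$ is independent of $\sigma_\rho$ given $(T_m,\sigma_{L_m})$. Thus $E_m$ is non-increasing, and it has a limit.
\end{proof}

\section{From Small Noise to Any Noise}\label{sec:any}

The assumption on $\Delta$ was used only to find one separated level. In this section we show that such a level exists whenever the rows of $\Delta$ are distinct. The reason is the known fact that $d$ independent samples amplify a small total variation distance by a factor of order $\sqrt d$; see for example \cite{Kon}. We prove a version that applies to both trees.

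\begin{lemma}\label{amplify}
Let $d\geq1$, fix $k\neq l$, and let $\delta_m=\TV(\tilde P_k^{(m)},\tilde P_l^{(m)})$. Then
\[ \delta_{m+1}\geq\frac\eta3,\qquad\text{where }\eta=\min\Big\{1,\ \delta_m\sqrt{\lambda^2d/8}\Big\}. \]
\end{lemma}

\begin{proof}
By \eqref{linear}, the means of $\operatorname{sign}(\tilde Q_k-\tilde Q_l)$ under $\tilde Q_k$ and $\tilde Q_l$ differ by $2|\lambda|\delta_m$. Subtracting the midpoint of these means gives a function bounded by $2$, with means $\pm|\lambda|\delta_m$. Multiplying by a suitable constant in $[0,1/\sqrt{8d}\,]$, we obtain a function $h(y)$ with $h^2\leq\frac1{2d}$ and means $\pm\eta/d$.

Let $c=1-\frac1{2d}$, so that $|c+\mathrm{i}h|\leq1$. If $y_1,\ldots,y_D$ are the noisy observations below the children of the root, then
\[ F=\operatorname{Im}\prod_{u=1}^D\big(c+\mathrm{i}h(y_u)\big) \]
satisfies $|F|\leq1$. Its means under $\tilde P_k^{(m+1)}$ and $\tilde P_l^{(m+1)}$ are $\pm\operatorname{Im}\phi(c+\mathrm{i}\eta/d)$. The point $c+\mathrm{i}\eta/d$ lies in the closed unit disc, where $|\phi''|\leq d^2$ and $|\phi'''|\leq d^3$. In particular $\phi'(c)\geq d-d^2(1-c)=d/2$. In the Taylor expansion at $c$ the terms of order $0$ and $2$ are real, so
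\[ \delta_{m+1}\geq\operatorname{Im}\phi\Big(c+\frac{\mathrm{i}\eta}d\Big)\geq\frac\eta2-\frac{\eta^3}6\geq\frac\eta3 . \qedhere \]
\end{proof}

\begin{thm}
Suppose that $\lambda^2d\geq180\log q$. Then on both trees, $E_m-\tilde E_m\to0$ if and only if no two rows of $\Delta$ are equal.
\end{thm}

\begin{proof}
Suppose the rows are distinct, so that $\delta_0>0$ for every pair $k\neq l$. Since $\lambda^2d\geq162$, Lemma \ref{amplify} gives $\delta_{m+1}\geq\min\{\frac13,\frac32\delta_m\}$. All sufficiently deep levels are therefore separated, and Proposition \ref{contraction} and Lemma \ref{posterior} give $E_m-\tilde E_m\to0$.

Now suppose that rows $k$ and $l$ are equal. By \eqref{linear} and induction, $\tilde P_k^{(m)}=\tilde P_l^{(m)}$ for all $m$, so $\tilde E_m\leq1-\frac1q$. On the other hand, $E_m$ does not depend on $\Delta$, and we may compute it with $\Delta=I$. For that choice every level is separated, and Lemma \ref{separation} gives, for $m\geq1$,
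\[ 1-E_m=\frac1q\sum_y\Big(\sum_iw_i-\max_iw_i\Big)\leq\frac1q\sum_{i<j}\sum_y\sqrt{w_iw_j}\leq qe^{-\lambda^2d/18}\leq q^{-9}. \]
Hence $E_m-\tilde E_m\geq q^{-1}-q^{-9}$ for all $m\geq1$.
\end{proof}

\end{document}
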